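\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dl}{\mathfrak{l}}
\newcommand{\dL}{\mathfrak{L}}
\newcommand{\that}{\widehat{\mathfrak{t}}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Ord}{\mathrm{Ord}^{\mathrm{ch}}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Staircases, corners and the unknotting number}
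\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Eftekhary extracted a lower bound $\dl(K)$ for the unknotting number $u(K)$ from the knot Floer complex. From the same complex we construct an invariant $\dL(K)$ with $\dl(K)\le\dL(K)\le u(K)$, which also dominates the later bounds of Juh\'asz--Miller--Zemke and the bound $\omega^+$ of Juh\'asz--Zemke. It detects the sum of the lengths of two consecutive arrows, where torsion orders detect the maximum. For every $n$ we find a ribbon knot with $\dl=n$, $\dL=2n-1$ and $u\le 2n$, and we show that this gap between $\dl$ and $\dL$ is the largest possible for a slice knot. We also determine the alternation numbers of these knots.
\end{abstract}
\maketitle

\section{Introduction}
For a knot $K\subset S^3$, let $u(K)$ be its unknotting number. Call a crossing change \emph{negative} if it turns a positive crossing into a negative one, and \emph{positive} otherwise. Let $u^-(K)$ and $u^+(K)$ be the least numbers of negative and of positive changes that can occur in a sequence which unknots $K$. Many lower bounds for $u(K)$ are concordance invariants. They say nothing about a slice knot such as $K\#-K$, where $-K$ is the reversed mirror image. Yet it was on a knot of this form that the additivity of $u$ was first seen to fail \cite{BH}.

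Alishahi and Eftekhary \cite{AE} found a bound of a different kind. Let $\F=\Z/2$, and let $\CF(K)$ be the knot Floer complex over $\A=\F[\uu,\ww]$. Their invariant $\dl(K)$ is the least $m$ for which there are homogeneous chain maps $\CF(K)\to\A$ and $\A\to\CF(K)$ with both compositions homotopic to $\ww^m$. The least Alexander degrees of the first and of the second map, over all such pairs, are $\dl^+(K)$ and $\dl^-(K)$. They proved that
\[\that(K)\le\dl(K)\le u(K)\qquad\text{and}\qquad \dl^\pm(K)\le u^\pm(K),\]
where $\that(K)$ is the torsion order of $\mathrm{HFK}^-(K)$.

The bound $\that$ has since been applied to satellites \cite{HLP,CZZ3} and extended to rational tangle replacements \cite{Ef}. Other one-variable torsion orders are studied in \cite{Ef,AL}, and a Khovanov analogue of $\dl$ in \cite{LMZ}. Two later constructions are closest to ours. Juh\'asz, Miller and Zemke \cite[Section 7]{JMZ} ask for a pair of maps as above for every monomial of degree $m$ in place of $\ww^m$. This gives the chain torsion order $\Ord(K)\ge\dl(K)$. Juh\'asz and Zemke \cite{JZ} map staircase complexes into $\CF(K)$ to define a concordance invariant $\omega^+(K)\le u^-(K)$. On a slice knot $\omega^+$ vanishes, and the remaining invariants test one monomial at a time.

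\begin{quest}
Does $\CF(K)$ know more than this about the unknotting number of a slice knot?
\end{quest}

We show that it does. Let $\mu$ and $A$ be the Maslov and Alexander gradings. For $p,q\ge1$, a \emph{$(p,q)$-corner} of $K$ is a member $\xi$ of a homogeneous basis for some model of $\CF(K)$, with $\mu(\xi)\neq0$ and $\mu(\xi)\ne 2A(\xi)$, which has the following two properties. Every arrow leaving $\xi$ is labelled by a multiple of $\ww$ of degree at least $p$. Every arrow entering $\xi$ is labelled by a multiple of $\uu$ of degree at least $q$. We construct invariants $\dL(K)$ and $\dL^\pm(K)$ from $\CF(K)$ and prove the following.

\begin{thm}\label{thm:main}
Every knot $K\subset S^3$ satisfies:
\begin{itemize}
\item $\dl(K)\le\Ord(K)\le\dL(K)\le u(K)$ and $\dl^\pm(K)\le\dL^\pm(K)\le u^\pm(K)$.
\item $\dL^-(K)\ge\omega^+(K)$, $\dL^+(K)\ge\omega^+(-K)$ and $\dL(K)\ge\dL^-(K)+\dL^+(K)$.
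\item If $K$ has a $(p,q)$-corner, then $\dL(K)\ge p+q-1$.
\end{itemize}
\end{thm}

For slice knots we determine exactly how large the gain can be.

\begin{thm}\label{thm:slice}
Every non-trivial slice knot satisfies $\dL(K)\le2\dl(K)-1$. For every $n\ge1$ there is a knot $K_n$ with $u(K_n)=n$ such that the ribbon knot $R_n=K_n\#-K_n$ has
\[\that(R_n)=\dl(R_n)=\Ord(R_n)=n\qquad\text{and}\qquad\dL(R_n)=2n-1.\]
In particular $2u(K_n)-1\le u(K_n\#-K_n)\le 2u(K_n)$.
\end{thm}

Thus the bounds recalled above give only $u(R_n)\ge n$, while $\dL$ determines $u(R_n)$ to within one. We do not decide between the two remaining values. On some non-slice knots the new bound is exact.

\begin{prop}\label{prop:exact}
For $0\le N<n$, the knot $J=K_n\#T_{2,2N+1}$ has
\[\dl^-(J)=N+1,\qquad\dl(J)=n,\qquad \dL^-(J)=\dL(J)=u^-(J)=u(J)=n+N.\]
\end{prop}

Here, unlike in Theorem~\ref{thm:slice}, the value is also detected by $\omega^+$.

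The construction rests on the following observation. The complex $S$ of the right-handed trefoil is a free resolution of the ideal $\m=(\uu,\ww)$, so it comes with a map $\epsilon:S\to\A$. We show that a negative crossing change from $K$ to $K'$ gives maps
\[\CF(K)\to\CF(K')\qquad\text{and}\qquad S\otimes\CF(K')\to\CF(K)\]
whose compositions are homotopic to $\epsilon\otimes\id$. Restricting to one generator of $S$ gives a pair of maps as in \cite{AE}. The full statement says in addition that the homotopies for $\uu$ and for $\ww$ are compatible with the relation between these two generators of $\m$. For $R_n$, each monomial of degree $n$ is null-homotopic on the torsion part of the complex, but compatible homotopies exist only from degree $2n-1$ on.

The method also bounds Gordian distances, and in particular the alternation number $\alt(K)$, the distance from $K$ to the set of alternating knots. Recall that a \emph{proper rational replacement} exchanges a rational tangle for another one which joins the same pairs of endpoints. A crossing change is an example.

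\begin{prop}\label{prop:alt}
If $K$ has a $(p,q)$-corner, then at least $p+q-2$ proper rational replacements are needed to turn $K$ into a knot with thin knot Floer homology. In particular $\alt(K)\ge p+q-2$. Moreover, $\alt(R_n)=2n-2$.
\end{prop}

For $R_n$, the corresponding bounds in \cite{AE} and \cite{Ef} give $n-1$.

Section~\ref{sec:maps} constructs the maps for a crossing change. Section~\ref{sec:depth} defines $\dL$ and compares it with the earlier invariants. The bounds coming from corners are proved in Section~\ref{sec:corner}, and the knots $K_n$ are studied in Section~\ref{sec:examples}.

\section{Crossing changes and the trefoil complex}\label{sec:maps}
We grade complexes of free $\A$-modules by $(\mu,\bar\mu)$, where $\bar\mu=\mu-2A$. Then $\uu$, $\ww$ and the differential $d$ have bidegrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Each of them raises $\delta=A-\mu$ by one. A complex is \emph{thin} if it has a homogeneous basis on which $\delta$ is constant. Unless otherwise stated, a \emph{map} of complexes is an $\A$-linear chain map which preserves the bigrading, and homotopies are homogeneous. A map is \emph{local} if it induces an isomorphism on homology after inverting $\uu\ww$. We write $[d,h]=dh+hd$ and $C^\vee=\Hom_\A(C,\A)$.

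We use the following standard facts \cite{OS-knot}. We have $\CF(K\#K')\simeq\CF(K)\otimes\CF(K')$ and $\CF(-K)\simeq\CF(K)^\vee$. The homotopy type of $\CF(K)$ is unchanged when $(\uu,\mu)$ and $(\ww,\bar\mu)$ are exchanged. Setting $(\uu,\ww)=(0,1)$ gives a complex whose homology is $\F$, in grading $\mu=0$.

For $k\ge0$, the \emph{staircase} $S_k\simeq\CF(T_{2,2k+1})$ has generators $x_0,\dots,x_k,y_1,\dots,y_k$ and a map $\epsilon:S_k\to\A$, given by
\[dx_i=0,\qquad dy_i=\uu x_{i-1}+\ww x_i,\qquad\epsilon(x_i)=\uu^i\ww^{k-i},\qquad\epsilon(y_i)=0.\]
It is a free resolution of $\m^k$. Put $S=S_1$ and $S_{-k}=S_k^\vee$. For every $r\in\Z$ the complex $S_r$ is thin with $\delta=r$. After setting $\ww=1$ its homology is $\F[\uu]$, generated in $\mu=0$. For $r\ge1$, multiplication of ideals lifts to a local map $S\otimes S_{r-1}\to S_r$. Taking adjoints, and exchanging $r$ with $1-r$ if necessary, we obtain a local map $S\to S_{1-r}\otimes S_r$ for every $r\in\Z$.

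As in \cite{AE} and \cite{Ef}, our maps count holomorphic triangles, and their compositions are computed in a model which involves only the two tangles. On $\#^g(S^1\times S^2)$ we always use the torsion $\mathrm{Spin}^c$ structure. We normalize $\mu$ and $\bar\mu$ there so that the top generator of $\mathrm{HF}^-$, for either basepoint, has grading $0$.

\begin{lem}\label{lem:model}
Let $K'$ be obtained from $K$ by a proper replacement of a rational tangle $T$ with a different rational tangle $T'$. There is a doubly pointed Heegaard triple $(\Sigma,\alpha,\beta,\gamma)$ such that $(\alpha,\beta)$ represents $K$, $(\alpha,\gamma)$ represents $K'$, and $\beta$ and $\gamma$ determine the same handlebody. There are also an integer $r$ and maps
\[\theta:S_r\to\CF(\beta,\gamma),\qquad\theta':S_{1-r}\to\CF(\gamma,\beta)\]
which, after setting $\ww=1$, send the generator of homology to the top generator. For a crossing change, $r\in\{0,1\}$ and $r$ depends only on the sign of the change.
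\end{lem}
\begin{proof}
Let $B$ be the ball containing the tangles. Each of the two arcs of $K\setminus B$ joins the two strands of $T$, and also the two strands of $T'$. The union of $B$ with a tube around one of these arcs is a solid torus. The knots $K$ and $K'$ meet it in boundary-parallel arcs with the same endpoints. Add $1$-handles to this solid torus, away from the knots, until its complement is a handlebody in which the remaining arc is boundary parallel. We obtain a Heegaard surface $\Sigma$ of some genus $g$ with two basepoints. Choosing systems of meridian disks which miss the three arcs gives $\alpha,\beta,\gamma$.

Let $L$ be the union of $T'$ with the mirror of $T$. It is a non-split two-bridge link with two components. By construction, $(\beta,\gamma)$ represents the knotification of $L$ in $S^1\times S^2$ \cite[Section 2.1]{OS-knot}, summed with $\#^{g-1}(S^1\times S^2)$. Hence $\CF(\beta,\gamma)\simeq D\otimes H_*(T^{g-1})$, where $D$ is the reduced complex of the knotification. Since $L$ is alternating and non-split, $D$ is thin \cite[Theorem 4.1]{OS-alt}.

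Write the differential of $D$ as $\uu\Phi+\ww\Psi$. The $\F$-span of the basis is a graded module over the exterior algebra on $\Phi$ and $\Psi$. Such a module is a sum of free modules and zigzags (compare \cite[Lemma 7]{Pet}). Indeed, free submodules split off, and on what remains $\Phi\Psi=0$, so that it is a representation of quivers of type $A$. The free modules give the usual square complexes. Setting $\uu=1$ or $\ww=1$ in $D$ gives homology which is free over the other variable, with generators in gradings $0$ and $-1$. A zigzag with an even number of generators would contribute torsion in one of the two cases. So there are exactly two zigzags, and each is a shift of some $S_r$. Since $\mu\equiv\bar\mu \pmod 2$ and $D$ is thin,
\[D\cong S_r\oplus S_{r-1}[-1,-1]\oplus\text{squares}\]
for some $r\in\Z$, where the brackets denote a shift in bigrading. The inclusion of $S_r$, tensored with the top class of $T^{g-1}$, is $\theta$. For $(\gamma,\beta)$, the complex $D$ is replaced by
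\[D^\vee[-1,-1]\cong S_{1-r}\oplus S_{-r}[-1,-1]\oplus\text{squares},\]
and this gives $\theta'$. For a crossing change, $L$ is a Hopf link whose sign is that of the change. Then $D$ has rank $4$, which forces $r\in\{0,1\}$.
\end{proof}

\begin{thm}\label{thm:maps}
With the notation of Lemma~\ref{lem:model}, there are maps
\[f:S_r\otimes\CF(K)\to\CF(K')\qquad\text{and}\qquad g:S_{1-r}\otimes\CF(K')\to\CF(K)\]
such that, for all local maps $j:S\to S_{1-r}\otimes S_r$ and $j':S\to S_r\otimes S_{1-r}$,
\[g\,(1\otimes f)(j\otimes1)\simeq\epsilon\otimes\id_{\CF(K)},\qquad f\,(1\otimes g)(j'\otimes1)\simeq\epsilon\otimes\id_{\CF(K')}.\]
We have $r=0$ for a negative crossing change and $r=1$ for a positive one.
\end{thm}
\begin{proof}
Make the diagrams admissible, and let $F$ denote the holomorphic triangle maps \cite{OS-3m,OS-knot}. As usual, a repeated set of curves stands for a small Hamiltonian translate, and we suppress the resulting identifications, which commute with $F$ up to homotopy. Since $\beta$ and $\gamma$ determine the same handlebody, the maps $F$ preserve the normalized bigrading. Set
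\[f(s\otimes x)=F_{\alpha\beta\gamma}(x,\theta s),\qquad g(s\otimes x)=F_{\alpha\gamma\beta}(x,\theta's).\]
By associativity of the triangle maps, $g(1\otimes f)(j\otimes1)$ is homotopic to $s\otimes x\mapsto F_{\alpha\beta\beta}(x,\lambda s)$. Here $\lambda:S\to\CF(\beta,\beta)$ is the composition of $j$ with $s'\otimes s\mapsto F_{\beta\gamma\beta}(\theta s,\theta's')$.

The complex $\CF(\beta,\beta)$ is equivalent to the homology of a torus tensored with $\A$. It has zero differential and generators in bidegrees $(-i,-i)$, $i\ge 0$. Let $\Theta$ be the top generator. After setting $\ww=1$, the product of the two top generators is $\Theta$, so $\lambda(x_0)\ne0$. The bigrading forces $\lambda(x_0)=\ww\Theta$. Then $\lambda(x_1)=\uu\Theta$, because $\lambda$ is a chain map. Finally, $\lambda(y_1)$ has bidegree $(-1,-1)$. It therefore equals $A_c\Theta$, where $A_c$ is the homology action of a $1$-cycle $c$ on $\Sigma$.

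The map $F_{\alpha\beta\beta}(\cdot,\Theta)$ is homotopic to the identity. The map $F_{\alpha\beta\beta}(\cdot,A_c\Theta)$ is homotopic to the action of $A_c$ on $\CF(K)$, as one sees by counting triangles weighted by the intersection of their $\beta$-edge with $c$. This action is null-homotopic because $H_1(S^3)=0$. So the contribution of $\lambda(y_1)$ is null-homotopic, which proves the first relation. Exchanging $\beta$ and $\gamma$ proves the second.

To find $r$, consider the negative crossing change from $T_{2,3}$ to the unknot. If $r$ were $1$, then $g$ would be a non-zero map $\A\to S$. But $S$ is zero in bidegree $(0,0)$. So $r=0$ for negative changes. Reversing a change replaces $r$ with $1-r$.
\end{proof}

\section{The staircase depth and the unknotting number}\label{sec:depth}
Write $\epsilon^k:S^{\otimes k}\to\A$ for the $k$-th tensor power of $\epsilon$.

\begin{defn}
For $a,b\ge0$, an \emph{$(a,b)$-interleaving} from $K$ to $K'$ is a pair of maps
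\[f:S^{\otimes a}\otimes\CF(K)\to\CF(K'),\qquad g:S^{\otimes b}\otimes\CF(K')\to\CF(K)\]
such that $g(1\otimes f)$ and $f(1\otimes g)$ are homotopic to $\epsilon^{a+b}\otimes\id$. Let $\dL^+(K,K')$, $\dL^-(K,K')$ and $\dL(K,K')$ be the least values of $a$, $b$ and $a+b$, respectively, over all interleavings. We omit $K'$ when it is the unknot, and call $\dL(K)$ the \emph{staircase depth} of $K$.
\end{defn}

For fixed $a$ and $b$ there are only finitely many maps and homotopies to try, so $\dL$ is computable from the complexes. The invariants $\dl(K,K')$ and $\dl^\pm(K,K')$ of \cite{AE} are defined as in the introduction, with $\CF(K')$ in place of $\A$. We write $u(K,K')$ and $u^\pm(K,K')$ for the Gordian distance and its signed versions.

\begin{thm}\label{thm:distance}
For all knots $K$ and $K'$,
\[\dl(K,K')\le\dL(K,K')\le u(K,K')\qquad\text{and}\qquad\dl^\pm(K,K')\le\dL^\pm(K,K')\le u^\pm(K,K').\]
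\end{thm}
\begin{proof}
By Theorem~\ref{thm:maps}, a negative crossing change gives a $(0,1)$-interleaving and a positive one gives a $(1,0)$-interleaving. Let $(f_1,g_1)$ and $(f_2,g_2)$ be consecutive interleavings, of types $(a_1,b_1)$ and $(a_2,b_2)$. Omitting identity factors, we have
\[g_1g_2f_2f_1\simeq g_1(\epsilon^{a_2+b_2}\otimes f_1)\simeq\epsilon^{a_1+a_2+b_1+b_2}\otimes\id,\]
and similarly in the other order. So $(f_2f_1,g_1g_2)$ is an interleaving of type $(a_1+a_2,b_1+b_2)$. This proves the upper bounds.

Given an $(a,b)$-interleaving, the chain maps $f(x_0^{\otimes a}\otimes\cdot)$ and $g(x_0^{\otimes b}\otimes\cdot)$ preserve $\mu$ and have Alexander degrees $a$ and $b$. Their compositions are homotopic to $\ww^{a+b}$. This proves the lower bounds.
\end{proof}

We can pass between $S^{\otimes k}$ and $S_k$. Since $S_k$ resolves $\m^k$, the map $\epsilon^k$ factors through $\epsilon:S_k\to\A$. In the other direction, set
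\begin{equation}\label{eq:iota}
\iota(x_i)=x_1^{\otimes i}\otimes x_0^{\otimes(k-i)},\qquad\iota(y_i)=x_1^{\otimes(i-1)}\otimes y_1\otimes x_0^{\otimes(k-i)}.
\end{equation}
This is a map $\iota:S_k\to S^{\otimes k}$ with $\epsilon^k\iota=\epsilon$. It switches the factors from $x_0$ to $x_1$ one at a time, and there is such a map for every ordering of the factors.

The invariant $\omega^+(K)$ of \cite{JZ} is the least $k\ge0$ for which there is a local map $S_k\to\CF(K)$.

\begin{prop}\label{prop:compare}
We have $\dL(K)\ge\Ord(K)$, $\dL^-(K)\ge\omega^+(K)$ and $\dL^+(K)\ge\omega^+(-K)$.
\end{prop}
\begin{proof}
Let $(f,g)$ be an $(a,b)$-interleaving from $K$ to the unknot. Restricting $f$ and $g$ to tensor products of $x_0$'s and $x_1$'s gives a pair of maps for each monomial of degree $a+b$. Moreover, $g\iota:S_b\to\CF(K)$ and the adjoint $S_a\to\CF(K)^\vee$ of $f(\iota\otimes1)$ are local.
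\end{proof}

The inequality $\dL\ge\dL^-+\dL^+$ is immediate from the definition, so the first two parts of Theorem~\ref{thm:main} are proved. We turn to the upper bound in Theorem~\ref{thm:slice}.

\begin{prop}\label{prop:upper}
If $K$ is a non-trivial slice knot, then $\dL(K)\le2\dl(K)-1$.
\end{prop}
\begin{proof}
Since $\omega^+(K)=\omega^+(-K)=0$, there are local maps $\A\to\CF(K)\to\A$, and their composition is the identity. So $\CF(K)=\A\oplus T$, where $T$ has torsion homology. Put $m=\dl(K)$, which is positive by \cite{AE}, and put $k=2m-1$. We will show that $\epsilon\otimes\id:S_k\otimes T\to T$ is null-homotopic. Then so is $\epsilon^k\otimes\id_T$, and the projection to $\A$ together with $\epsilon^k:S^{\otimes k}\to\A\subset\CF(K)$ is a $(0,k)$-interleaving.

A pair of maps realizing $\dl(K)$ has components $(\ww^a,f_T)$ and $(\ww^b,g_T)$, with $a+b=m$. The components of the homotopy on $\CF(K)$ are homogeneous homomorphisms $H:T\to T$, $\kappa:T\to\A$ and $\lambda:\A\to T$ with
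\[[d,H]=\ww^m+g_Tf_T,\qquad\kappa d=\ww^bf_T,\qquad d\lambda=\ww^ag_T.\]
Working with matrices of Laurent monomials, put
\[h=\ww^{-m}H+\ww^{-2m}d\lambda\kappa.\]
Then $[d,h]=\id$, and no entry of $h$ has a negative exponent of $\uu$. By the symmetry of $\CF(K)$, there is $\bar h$ of the same form with the roles of $\uu$ and $\ww$ exchanged.

Let $\Lambda=\F[(\uu/\ww)^{\pm1},\ww]$ be the span of the Laurent monomials of non-negative total degree. Every non-zero homogeneous element of $\Lambda$ is a unit times a power of $\ww$. Hence $T\otimes\Lambda$ is a direct sum of complexes with two generators and differential $dz=\ww^ez'$. The map $f_T$ vanishes on torsion homology, so $\ww^m$ annihilates $H_*(T\otimes\Lambda)$, and $e\le m$. Define $h'$ on each summand by $h'z'=\ww^{-e}z$ and $h'z=0$. Then $[d,h']=\id$, and both $\ww^mh'$ and $h'd$ have entries in $\Lambda$. Consequently $G=h'(h+\bar h)$ satisfies $[d,G]=h+\bar h$, and all its entries have total degree at least $-2m$.

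For $0\le i\le k$, let $G_i$ consist of those entries of $G$ whose exponent of $\uu$ is at least $-i$. Put
\[h_i=h+[d,G_i]=\bar h+[d,G+G_i].\]
The first expression shows that the exponents of $\uu$ in $h_i$ are at least $-i$. The second shows that the exponents of $\ww$ are at least $i+1-2m=i-k$. In $G_i+G_{i-1}$, the exponents of $\uu$ equal $-i$, and those of $\ww$ are at least $i-k-1$. Therefore
\[x_i\otimes z\mapsto\uu^i\ww^{k-i}h_iz,\qquad y_i\otimes z\mapsto\uu^i\ww^{k+1-i}(G_i+G_{i-1})z\]
is defined over $\A$. Since $[d,h_i]=\id$ and $h_i+h_{i-1}=[d,G_i+G_{i-1}]$, it is the required null-homotopy.
\end{proof}

\section{The corner obstruction}\label{sec:corner}
Throughout this section, $\xi$ is a $(p,q)$-corner in a model $C$ of $\CF(K)$, and $\xi^*:C\to\A$ takes the coefficient of $\xi$. The conditions on the arrows say that
\[d\xi=\ww\zeta\quad\text{with }\zeta\in\m^{p-1}C,\qquad\qquad\xi^*d=\uu\rho\quad\text{with }\rho(C)\subset\m^{q-1}.\]
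Note that $\rho$ vanishes on cycles. For $P\in\A$, let $\ev{P}\in\F$ be its value at $\uu=\ww=1$.

\begin{lem}\label{lem:nondeg}
If $z\in C$ is a homogeneous cycle, then $\xi^*(z)\ne\ww^k$ for all $k\ge0$. If $\chi\in C^\vee$ is a homogeneous cocycle, then $\chi(\xi)\ne\uu^k$ for all $k\ge0$.
\end{lem}
\begin{proof}
Suppose that $\xi^*(z)=\ww^k$, and set $(\uu,\ww)=(0,1)$. Then $\xi^*$ becomes a cocycle which is non-zero on the cycle $z$. So there is homology in grading $\mu(\xi)\ne0$, which is impossible. For the second claim, set $(\uu,\ww)=(1,0)$, so that $\xi$ becomes a cycle, and use $\bar\mu(\xi)\ne0$.
\end{proof}

A map $\phi:S_k\otimes C\to C$ consists of chain maps $\phi_i=\phi(x_i\otimes\cdot)$ and homomorphisms $\psi_i=\phi(y_i\otimes\cdot)$ with $[d,\psi_i]=\uu\phi_{i-1}+\ww\phi_i$. By homogeneity, $\xi^*\phi_i\xi\in\F\,\uu^i\ww^{k-i}$. Define
\begin{equation}\label{eq:Omega}
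\Omega(\phi)=\ev{\xi^*\phi_k\xi}+\sum_{i=1}^k\ev{\rho\psi_i\xi}=\ev{\xi^*\phi_0\xi}+\sum_{i=1}^k\ev{\xi^*\psi_i\zeta}.
\end{equation}
To see that the two expressions agree, apply $\ev{\xi^*(\cdot)\xi}$ to the formula for $[d,\psi_i]$ and sum over $i$.

\begin{lem}\label{lem:Omega}
If $k\le p+q-2$ and $\phi\simeq\epsilon\otimes\id$, then $\Omega(\phi)=1$.
\end{lem}
\begin{proof}
Clearly $\Omega(\epsilon\otimes\id)=1$, so it suffices to show that $\Omega$ vanishes on null-homotopic maps. For such a map we have
\[\phi_i=[d,H_i],\qquad\psi_i=[d,G_i]+\uu H_{i-1}+\ww H_i.\]
Put $P_i=\rho H_i\xi$ and $Q_i=\xi^*H_i\zeta$. Then $\xi^*\phi_i\xi=\uu P_i+\ww Q_i$, and each of the two terms lies in $\F\,\uu^i\ww^{k-i}$. Hence $P_0=0$ and $Q_k=0$. Next,
\[\rho\psi_i\xi=\ww\,\rho G_i\zeta+\uu P_{i-1}+\ww P_i.\]
The element $\rho G_i\zeta$ lies in $\F\,\uu^{i-1}\ww^{k-i}$ and also in $\m^{p+q-2}$. Since $k-1<p+q-2$, it is zero. The first sum in \eqref{eq:Omega} now telescopes, and $\Omega(\phi)=\ev{P_k}+\ev{P_0}+\ev{P_k}=0$.
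\end{proof}

The next result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:corner}
If $K$ has a $(p,q)$-corner, then $\dL(K)\ge p+q-1$.
\end{thm}
\begin{proof}
Suppose that $(f,g)$ is an $(a,b)$-interleaving from $K$ to the unknot, with $k=a+b\le p+q-2$. For $e\in\{0,1\}$ put
\[F_e=\ev{f(x_e^{\otimes a}\otimes\xi)},\qquad\Gamma_e=\ev{\xi^*g(x_e^{\otimes b})}.\]
Order the factors of $S^{\otimes b}\otimes S^{\otimes a}$ so that the $b$ factors belonging to $g$ come either first or last. Let $\iota$ be the corresponding map \eqref{eq:iota}, and put $\phi=g(1\otimes f)(\iota\otimes1)$. In both cases $\Omega(\phi)=1$ by Lemma~\ref{lem:Omega}. The element $\phi_0\xi$ is a multiple of the cycle $g(x_0^{\otimes b})$, and $\xi^*\phi_k$ is a multiple of the cocycle $f(x_1^{\otimes a}\otimes\cdot)$. So Lemma~\ref{lem:nondeg} gives
\begin{equation}\label{eq:FG}
F_0\Gamma_0=\ev{\xi^*\phi_0\xi}=0,\qquad F_1\Gamma_1=\ev{\xi^*\phi_k\xi}=0.
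\end{equation}

We compute $\Omega(\phi)$ from the first expression in \eqref{eq:Omega}. If the $i$-th switched factor belongs to $f$, then $\psi_i\xi$ is a multiple of a cycle, so $\rho\psi_i\xi=0$. Since $\uu\rho g=\xi^*gd$, the remaining terms telescope. Their sum is $F_0(\Gamma_0+\Gamma_1)$ if the factors of $g$ come first, and $F_1(\Gamma_0+\Gamma_1)$ if they come last. Both must equal $1$. Thus $F_0=F_1=1$, and one of $\Gamma_0,\Gamma_1$ equals $1$. This contradicts \eqref{eq:FG}.
\end{proof}

\begin{prop}\label{prop:thin}
Suppose that $K$ has a $(p,q)$-corner, and that $k$ proper rational replacements turn $K$ into a knot $K'$ with thin knot Floer homology. Then $k\ge p+q-2$.
\end{prop}
\begin{proof}
For a single replacement, Theorem~\ref{thm:maps} factors $\epsilon\otimes\id_{\CF(K)}$, up to homotopy, through $S_{1-r}\otimes\CF(K')$. Composing these factorizations as in the proof of Theorem~\ref{thm:distance}, and using $\iota$, we obtain maps
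\[S_k\otimes C\xrightarrow{\ f\ }D\xrightarrow{\ g\ }C,\qquad D=S_{1-r_1}\otimes\dots\otimes S_{1-r_k}\otimes\CF(K'),\]
with $\phi=gf\simeq\epsilon\otimes\id$. We may take $D$ to be thin.

Let $s$ run over the generators of $S_k$. Comparing $\delta$-gradings shows that the coefficients of the elements $f(s\otimes\zeta)$ have a common degree $a$, that the values of $\rho g$ on the basis of $D$ have a common degree $b$, and that $a+b=k$. (A polynomial of negative degree is zero.) Suppose that $k\le p+q-3$. Then $a\le p-2$ or $b\le q-2$.

If $a\le p-2$, then $f(s\otimes\zeta)=0$, because $\zeta\in\m^{p-1}C$. So $\psi_i\zeta=0$ for all $i$, and $\phi_0\xi$ is a cycle. The second expression in \eqref{eq:Omega} and Lemma~\ref{lem:nondeg} give $\Omega(\phi)=0$. If $b\le q-2$, then $\rho g=0$. So $\rho\psi_i=0$ for all $i$, and $\xi^*\phi_k$ is a cocycle. Now the first expression gives $\Omega(\phi)=0$. Either way we contradict Lemma~\ref{lem:Omega}.
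\end{proof}

\section{Examples and applications}\label{sec:examples}
Let $V$ be the free module on generators $e_\uu$ and $e_\ww$ with the bidegrees of $\uu$ and $\ww$, and put $\sigma=\uu e_\ww+\ww e_\uu$. For $n\ge1$, let $C_n$ be the mapping cone of
\[S_{n-1}\to V,\qquad x\mapsto\epsilon(x)\sigma.\]
Thus $C_1=S$, and $C_2$ is the ``virtual'' complex $C_{1,1}$ from the last example of \cite{AE}. There is a local map $\pi=\uu e_\uu^*+\ww e_\ww^*:C_n\to\A$. In $C_n^\vee$ we have
\begin{equation}\label{eq:dual}
de_\uu^*=\ww\epsilon,\qquad de_\ww^*=\uu\epsilon,
\end{equation}
where $\epsilon$ is extended by zero on $V$. Let $X_k$ be the cone of $\epsilon:S_k\to\A$. It resolves $\A/\m^k$, so every monomial of degree at least $k$ is null-homotopic on $X_k$. The same then holds on $X_k^\vee$, and on the tensor product of either with any complex.

We first realize $C_n$ as a summand of a knot complex. Let $K_1=T_{2,3}$. For $n\ge2$, let $L_n=\eta\cup P$ be the two-bridge link with fraction
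\[\frac{(2n+3)(2n-1)-1}{2n-1}=[2n+2,\underbrace{-2,\dots,-2}_{2n-2}],\qquad\text{where }[a_1,a_2,\dots]=a_1-\frac1{[a_2,\dots]}.\]
Liu proved that $b(rs-1,-s)$ is an L-space link for all positive odd $r$ and $s$ \cite[Theorem 3.8]{Liu}. We choose the chirality of $L_n$ accordingly. In the $4$-plat diagram given by this continued fraction, the $n-1$ twist regions in even positions are clasps of one component with itself. We take this component to be $P$. Both components are unknots. Define $K_n\subset S^3$ to be the image of $P$ after $-1$ surgery on $\eta$.

Changing one crossing in each of the $n-1$ clasps turns $L_n$ into $T_{2,\pm4}$. So we may orient $L_n$ to have linking number $2$. Blowing down one component of $T_{2,\pm4}$ gives a trefoil or the unknot, and hence
\begin{equation}\label{eq:changes}
K_n\text{ becomes a trefoil or the unknot after }n-1\text{ crossing changes.}
\end{equation}

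\begin{prop}\label{prop:complex}
The complex $\CF(K_n)$ is homotopy equivalent to the direct sum of $C_n$ and shifted copies of complexes $X_k$ with $k\le n-1$.
\end{prop}
\begin{proof}
We may assume that $n\ge2$. We follow the approach of Chen, Zemke and Zhou \cite{CZZ1}, who describe the Floer complexes of two-component L-space links by staircases.

\emph{The Alexander polynomial} (see also \cite{CZZ2}). Schubert's presentation of the link group is $\langle x,y\mid xW=Wx\rangle$, with $W=y^{\varepsilon_1}x^{\varepsilon_2}\cdots y^{\varepsilon_{M-1}}$ and $M=(2n+3)(2n-1)-1$. Here
\[\varepsilon_i=(-1)^{\lfloor i(2n-1)/M\rfloor}=(-1)^{\lfloor i/(2n+3)\rfloor}.\]
So $xWx=(W_+W_-)^{n-1}W_+$, where $W_+=(xy)^{n+1}x$ and $W_-=(y^{-1}x^{-1})^{n+1}y^{-1}$. Up to a unit, the Alexander polynomial is the Fox derivative
\[\frac{\partial(xWx)}{\partial y}=x\sum_{k=0}^{n}(xy)^k\sum_{l=0}^{n-1}(x/y)^l-\frac xy\sum_{k=0}^{n+1}(xy)^k\sum_{l=0}^{n-2}(x/y)^l.\]
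Its symmetrization is $\Delta=\sum a_{ij}x^iy^j$, where $i,j\in\Z+\frac12$ and
\[a_{ij}=(-1)^{i-j+n-1}\quad\text{if }|i+j|\le n+1\text{ and }|i-j|\le n-1,\qquad a_{ij}=0\quad\text{otherwise.}\]

\emph{The $H$-function.} Since $L_n$ is an L-space link, its link Floer homology in Alexander bigrading $(t,s)\in\Z^2$ is a single tower $\F[U]$, with top in Maslov grading $-2H(t,s)$. Here $t$ corresponds to $\eta$. The function $H$ is non-increasing in each variable and satisfies $H(-t,-s)=H(t,s)+t+s$. For unknotted components with linking number $2$, the formula of Gorsky and N\'emethi \cite{GN} reads
\begin{equation}\label{eq:GN}
H(t,s)=\max(0,1-t)+\max(0,1-s)-\sum_{i>t,\ j>s}a_{ij}.
\end{equation}
A priori, orientation and sign conventions could replace $\Delta$ here by $\pm\Delta(x,y^{\pm1})$. The symmetry of $H$ forces the coefficients to sum to $2=\Delta(1,1)$, which fixes the sign. The polynomial $\Delta(x,y^{-1})$ would give $H(n-1,-1)<H(n,-1)$, so it is excluded.

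Let $V_k(s)$ be the least exponent of $\uu$ in a monomial of $\m^k$ with Alexander grading $s$. Put $c_0=n-1$, and $c_t=\max(0,n-|t|)$ for $t\neq0$. We claim that
\begin{equation}\label{eq:H}
H(t,s)=\begin{cases}V_{c_t}(s-1)&\text{if }t\ge1,\\ 1+V_{c_0}(s)&\text{if }t=0,\\ 1-t+V_{c_t}(s+1)&\text{if }t\le-1.\end{cases}
\end{equation}
This is clear for $t\ge n$. For $2\le t\le n$, put $k=n+1-t$. The coefficients $a_{t-1/2,j}$ alternate from $+1$ at $j=\frac32-k$ to $-1$ at $j=k+\frac12$. So $H(t-1,s)-H(t,s)$ is $1$ for $s=k,k-2,\dots,2-k$, and is $0$ otherwise. This equals $V_k(s-1)-V_{k-1}(s-1)$. The coefficients $a_{1/2,j}$ alternate from $+1$ at $j=\frac32-n$ to $+1$ at $j=n-\frac12$. Hence $\sum_{j>s}a_{1/2,j}=V_{n-1}(s-1)-V_{n-1}(s)$, which gives the case $t=0$. The case $t\le-1$ follows from the symmetry of $H$ and from $V_k(-s)=V_k(s)+s$.

\emph{The surgery.} We use the version of the link surgery formula \cite{MO} which computes the complex of the remaining component \cite[Sections 1.4 and 9]{Ze}. Regard the link Floer complex of $L_n$ as an $\A$-complex through the two variables of $P$. Let $\mathcal C_t$ be its part with first Alexander grading $t$, and let $\mathcal B_t$ be the same part after inverting the second variable of $\eta$. Then $\CF(K_n)$ is equivalent to the cone of
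\[v+h:\bigoplus_{|t|\le n}\mathcal C_t\longrightarrow\bigoplus_{-n-1\le t\le n}\mathcal B_t.\]
Here $v:\mathcal C_t\to\mathcal B_t$ is the localization. The map $h:\mathcal C_t\to\mathcal B_{t-1}$ is the localization at the first variable of $\eta$, followed by a homogeneous homotopy equivalence. We have truncated the cone, using that $v$ is a quasi-isomorphism for $t\ge n$ and $h$ is one for $t\le-n$. The truncated cone is bigraded, so no completion is needed.

Since $P$ is unknotted, $H_*(\mathcal B_t)=\A b_t$ is free of rank one. The map $v_*$ is injective. Its image is spanned by the monomials of Alexander grading $s-1$ whose exponent of $\uu$ is at least $H(t,s)$, for $s\in\Z$. The image of $h_*$ is obtained by changing $t$ to $-t$ and exchanging $\uu$ and $\ww$. Since $\Hom(\m^k,\A)=\A$, formula \eqref{eq:H} shows that $H_*(\mathcal C_t)\cong\m^{c_t}$ and that $v_*+h_*$ is multiplication by
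\[\sigma_t=\begin{cases}b_t+\uu^{t-1}\ww^{t+1}b_{t-1}&\text{if }t\ge1,\\ \uu b_0+\ww b_{-1}&\text{if }t=0,\\ \uu^{1-t}\ww^{-1-t}b_t+b_{t-1}&\text{if }t\le-1.\end{cases}\]
Any homomorphism from $\m^k$ to the homology of a complex lifts to $S_k$. The lift is unique up to homotopy if that homology lies in Maslov gradings of one parity. We may therefore replace $\mathcal C_t$ by $S_{c_t}$, $\mathcal B_t$ by $\A b_t$, and $v+h$ by $x\mapsto\epsilon(x)\sigma_t$. This does not change the homotopy type: as $\A$ has finite global dimension, quasi-isomorphisms of free complexes are homotopy equivalences.

The elements $b_0$, $b_{-1}$ and $\sigma_t$ for $t\ne0$ form a basis of $\bigoplus\A b_t$. In this basis the cone is $C_n\oplus\bigoplus_{t\ne0}X_{c_t}$, up to shifts. The summand $C_n$ is unshifted, since the homology at $(\uu,\ww)=(0,1)$ lies in $\mu=0$ and the homology at $(1,0)$ lies in $\bar\mu=0$.
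\end{proof}

Modulo $\uu$, the differential of $C_n$ is $dx_0=\ww^ne_\uu$ and $dy_i=\ww x_i$. So $\that(K_n)=n$, and \eqref{eq:changes} gives $u(K_n)=n$.

We will use the following homotopies. Let $\nn_i=\epsilon(x_i)$ for $x_i\in S_{n-1}$. The endomorphisms $\nn_i\cdot\id$ and $x_i\epsilon$ of $S_{n-1}$ induce the same map on $\m^{n-1}$. So there is an endomorphism $k_i$, which sends the $x$'s to combinations of the $y$'s and the $y$'s to zero, with
\begin{equation}\label{eq:k}
[d,k_i]=\nn_i+x_i\epsilon,\qquad\epsilon k_i=0.
\end{equation}

\begin{lem}\label{lem:end}
We have $C_n\otimes C_n^\vee\simeq\A\oplus T$, where every monomial of degree $n$ is null-homotopic on $T$.
\end{lem}
\begin{proof}
Write $C=C_n$ and $Y=S_{n-1}$. Give $V$, the $x_i$ and the $y_i$ homological degrees $0$, $1$ and $2$. Both $C$ and $Y$ have odd rank, so the trace gives splittings $\End(C)=\A\,\id\oplus T$ and $\End(Y)=\A\,\id\oplus B$.

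The homology of $B$ is $\mathrm{Ext}^1(\m^{n-1},\m^{n-1})$, in homological degree $-1$. This is the cokernel of
\[(\m^{n-1})^{n}\to(\m^{n-1})^{n-1},\qquad(P_i)\mapsto(\uu P_{i-1}+\ww P_i).\]
On tuples of polynomials of degree $n-1$, this map has $n^2$-dimensional source, $(n^2-1)$-dimensional target and $1$-dimensional kernel. So its image is $(\m^n)^{n-1}$, and $\m$ annihilates the cokernel. As $B$ is equivalent to a free resolution of this cokernel, $\uu$ and $\ww$ are null-homotopic on $B$.

Identify $T$ with $\End(C)/\A\,\id$. Let $Z\subset T$ be the subcomplex of endomorphisms which preserve $V$. It is the cone of the chain map $B\to\Hom(C,V)$ given by
\[\varphi\mapsto\sigma\epsilon\varphi=\uu\,(e_\ww\epsilon\varphi)+\ww\,(e_\uu\epsilon\varphi),\]
which is null-homotopic by the previous paragraph. So $Z\simeq B\oplus(V\otimes C^\vee)$, and $H_1(Z)=0$.

In turn, $T$ is the cone of a chain map $Y\otimes V^\vee\to Z$. Since $Y$ is a resolution and $H_1(Z)=0$, this map is determined up to homotopy by the classes in $H_0(Z)$ of the images of the elements $x_i\lambda$, for $\lambda\in V^\vee$. Such an image is $\nn_i\sigma\lambda+\lambda(\sigma)x_i\epsilon$. By \eqref{eq:k}, and since $\id_Y=\id_V$ in $T$, it is homologous to $\nn_i(\sigma\lambda+\lambda(\sigma)\id_V)$. This equals $\nn_ie_\ww\pi$ for $\lambda=e_\uu^*$, and $\nn_ie_\uu\pi$ for $\lambda=e_\ww^*$. Hence, up to shifts,
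\[T\simeq B\oplus Q\oplus Q,\qquad Q=\mathrm{Cone}\big(Y\to C^\vee,\ x\mapsto\epsilon(x)\pi\big).\]

It remains to treat $Q=Y\oplus V^\vee\oplus Y^\vee$. Define $H$ by
\[Hx=\ww k_ix\ \ (x\in Y),\qquad He_\ww^*=x_i,\qquad He_\uu^*=0,\qquad H\chi=\ww\chi k_i+\chi(x_i)e_\uu^*\ \ (\chi\in Y^\vee).\]
Equations \eqref{eq:dual} and \eqref{eq:k} give $[d,H]=\ww\nn_i$ in each of the four cases. Symmetrically, $\uu\nn_i$ is null-homotopic. These are all the monomials of degree $n$.
\end{proof}

\begin{example}[Proofs of Theorem~\ref{thm:slice} and Proposition~\ref{prop:alt}]
Let $R_n=K_n\#-K_n$. By Proposition~\ref{prop:complex} and Lemma~\ref{lem:end}, $\CF(R_n)$ is the sum of $\A$ and a complex on which all monomials of degree $n$ are null-homotopic. So $\Ord(R_n)\le n$. On the other hand $\that(R_n)\ge\that(K_n)=n$ by \cite{AE}. Thus
\[\that(R_n)=\dl(R_n)=\Ord(R_n)=n.\]

Consider $\xi=e_\ww\otimes e_\uu^*$ in the summand $C_n\otimes C_n^\vee$. It has $(\mu,\bar\mu)=(2,-2)$. The arrows leaving $\xi$ go to the generators $e_\ww\otimes x_i^*$ and have labels $\ww\nn_i$. The arrows entering $\xi$ come from the generators $x_i\otimes e_\uu^*$ and have labels $\uu\nn_i$. So $\xi$ is an $(n,n)$-corner. Theorem~\ref{thm:corner} and Proposition~\ref{prop:upper} give $\dL(R_n)=2n-1$. Together with Proposition~\ref{prop:upper} and $u(K_n)=n$, this proves Theorem~\ref{thm:slice}.

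Alternating knots are thin \cite{OS-alt}, so Proposition~\ref{prop:thin} gives the general bounds in Proposition~\ref{prop:alt}, and in particular $\alt(R_n)\ge2n-2$. By \eqref{eq:changes}, $R_n$ becomes alternating after $2n-2$ crossing changes. Hence $\alt(R_n)=2n-2$.
\end{example}

\begin{example}[Proof of Proposition~\ref{prop:exact}]
Let $J=K_n\#T_{2,2N+1}$ with $0\le N<n$, so that $u(J)\le n+N$. Its complex is the sum of $C_n\otimes S_N$ and a complex on which $\ww^{n-1}$ is null-homotopic. On $C_n$, equation \eqref{eq:k} gives
\[[d,\,x_0e_\uu^*+\ww k_0]=\ww^n+\ww^{n-1}e_\ww\pi.\]
On $S_N$ we have $\ww^N\simeq x_0\epsilon$. So the two compositions of $\ww^{n-1-N}\pi\otimes\epsilon$ and $1\mapsto e_\ww\otimes x_0$ are homotopic to $\ww^n$. Thus $\dl(J)\le n$ and $\dl^-(J)\le N+1$. Both are equalities, because $\dl\ge\that$ and $\dl^-\ge\tau$ \cite{AE}, while $\that(J)\ge n$ and $\tau(J)=N+1$.

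Now let $g:S_b\to C_n\otimes S_N$ be a map with $0\le b<n+N$. For $\lambda\in\{e_\uu^*,e_\ww^*\}$, the polynomials $P_i=(\lambda\otimes\epsilon)g(x_i)$ have degree $b-1$. By \eqref{eq:dual},
\[\uu P_{i-1}+\ww P_i=(\lambda\otimes\epsilon)\,dg(y_i)\in\m^{n+N},\]
so this element of degree $b$ vanishes. Then $\ww^b$ divides $P_0$, and so $P_0=0$. Hence $(\pi\otimes\epsilon)g(x_0)=0$, and $g$ is not local. Therefore $\omega^+(J)\ge n+N$, and Theorem~\ref{thm:main} gives the remaining equalities.
\end{example}

\end{document}
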